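\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Tree-Sampled Universal Quantization and the Cube-Root Price of Successive Refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At a single resolution, an $n$-dimensional quantizer can operate within $O(\log n)$ bits of Shannon's lower bound. We show that if one description must serve every resolution, the optimal gap is $\Theta(n^{1/3})$ bits. This holds even for the Gaussian source, which is successively refinable to first and second order. The lower bound applies to every source with a density and finite differential entropy, and allows entropy coding and shared randomness. The upper bound is attained by a randomized quantizer that does not depend on the source. Its error, as a function of the distortion level, is exactly a Brownian motion independent of the input. Its entropy is within $O(n^{1/3})$ of the mutual information for every source and at every level, however fine. With $K$ levels per unit of log-distortion, the optimal gap is $(1+o(1))\frac K4\ln^2(n/K^3)$ nats for $1\ll K\ll n^{1/3}$. With a fixed number of layers, the $k$-th layer of a Gaussian code has third-order term $\frac k2\ln n$.
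\end{abstract}

\section{Introduction}

Universal quantization \cite{ziv,zf} uses shared randomness to make the quantization error independent of the input. Ling and Li \cite{ll} combined it with rejection sampling. In every dimension, their quantizer has an error uniform over a ball, and its high-resolution entropy is within one nat of the volume lower bound. Their layered version produces Gaussian errors with an entropy within one nat of the optimum. The cost of quantizing at one prescribed high resolution is thus known up to a constant.

Often the resolution is not known when the data is encoded. The description must then be \emph{embedded}: it can be cut anywhere, and what remains should be a good description at the lower rate. Tree-structured quantizers \cite{gn} have this form. So does compression with diffusion models \cite{ho,theis,yang}, which simulates a long chain of Gaussian or uniform noise channels and pays an overhead for each.

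The theory of successive refinement suggests that embedding costs nothing. For the Gaussian source and a fixed number of layers, there is no loss in the term of order $n$ \cite{ec}, or in the term of order $\sqrt n$ \cite{niw,ztm}. This leads to the question studied here. Can one quantizer achieve the precision of \cite{ll} at all resolutions at once? If not, how close can it come?

We show that it cannot, and we determine the order of the loss. The results are as follows.
\begin{itemize}
\item Every embedded quantizer exceeds Shannon's lower bound by $\Omega(n^{1/3})$ nats somewhere in each fixed interval of distortions (Corollary~\ref{cor:lower}). The same holds for maximum error, where one nat suffices at a single resolution.
\item We construct the \emph{tree-sampled universal quantizer} (TSUQ), which simulates an entire Gaussian diffusion exactly. At every noise level and for every source, its entropy exceeds the mutual information by $O(n^{1/3})$ nats (Theorem~\ref{thm:upper}). This bound depends on neither the number of levels nor their range.
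\item We find the order of the optimal overhead for every number $K$ of levels per unit of log-distortion, and its leading constant for $1\ll K\ll n^{1/3}$ (Theorem~\ref{thm:main}).
\item For the Gaussian source, the optimal uniform gap to the rate-distortion function is $\Theta(n^{1/3})$. With a fixed number of layers, each layer adds $\frac12\ln n$ (Corollary~\ref{cor:gauss}).
\end{itemize}

\subsection{Related Works}

Besides \cite{ec,niw,ztm}, nonasymptotic converses for successive refinement appear in \cite{kt}. Lastras and Berger \cite{lb} showed that all sources are successively refinable within half a bit per dimension. No and Weissman \cite{nw} gave a rateless code whose distortion per dimension approaches the Gaussian distortion-rate curve at all rates. We know of no earlier lower bound on the cost of embedding a Gaussian code that grows faster than $\log n$.

At one resolution, logarithmic redundancy terms are well understood, both for lossy compression \cite{zyw,fan} and for channel simulation \cite{sfrl,sw,li26,fhal}. Chaining the scheme of \cite{sfrl} gives an overhead bound proportional to the number of levels passed. Over a bounded range of distortions, optimizing this number gives $O(\sqrt{n\log n})$. If only mean squared error matters, time sharing improves this to $O(n^{1/3}\log^{2/3}n)$. Both bounds diverge as the range grows.

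Our construction uses several known ideas: the Poisson functional representation \cite{sfrl,la}, tree codes \cite{jelinek,merhav}, selecting a batch of candidates and then a member of it \cite{ddr,pk}, the spine decomposition of size-biased trees \cite{lpp}, and describing a quantized information density \cite{sw}. Our converse starts from a pointwise Kraft-type inequality, as in \cite{kont}. The exponent $1/3$ also governs the consistent maximal displacement of branching random walks \cite{fz,fhs}, through a similar balance between the width of a tube and the cost of staying in it. Those results concern random trees, whereas our converse concerns arbitrary quantizers.

\subsection*{Notations}

Information is in nats and is not divided by the dimension $n\ge2$. Write $\ln_+x=\max\{\ln x,0\}$, $\varphi_t$ for the density of $\mathcal N(0,tI_n)$, and $(B_t)_{t\ge0}$ for standard Brownian motion in $\RR^n$. Write $\osc_If=\sup_If-\inf_If$. The letter $C$ denotes an absolute constant that may change from line to line.

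\section{Embedded Randomized Quantizers}

\begin{defn}
Let $\mathcal T\subseteq(0,\infty)$ be a set of \emph{levels}. An \emph{embedded randomized quantizer} on $\mathcal T$ consists of a random state $S$ independent of the input $X\in\RR^n$ and, for each $t\in\mathcal T$, a message $M_t$ and a reconstruction $Y_t\in\RR^n$. The message is a function of $(X,S)$ with values in a countable set. The reconstruction $Y_t$, and every $M_{t'}$ with $t'>t$, are functions of $(M_t,S)$.

The quantizer has \emph{Brownian error} if $(x-Y_t)_{t\in\mathcal T}$ has the law of $(B_t)_{t\in\mathcal T}$ for every input $x$.
\end{defn}

The cost of level $t$ is $H(M_t|S)$. One bit stream can attain all these costs up to a constant. Given $S$, represent the nested messages by nested subintervals of $[0,1]$ whose lengths are their probabilities, and send the binary digits of a uniform point lying in all the selected intervals \cite{hh}. As usual in universal quantization, this entropy code depends on the source. Private randomness of the encoder can be added to $S$ without increasing any cost.

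We use two benchmarks. For a source with finite differential entropy and a quantizer with $\E\|X-Y_t\|^2\le nt$, the \emph{Shannon redundancy} is
\[
\rho_t:=H(M_t|S)-h(X)+\frac n2\ln(2\pi et).
\]
For a quantizer with Brownian error, the \emph{excess information} is $H(M_t|S)-I(X;Y_t)$.

Let $\mathcal T_K:=\{e^{-k/K}:k=0,1,\ldots\}$ and $\mathcal T_\infty:=(0,1]$. Define
\[
\Xi(n,K):=\inf\ \sup_{X}\ \sup_{t\in\mathcal T_K}\big(H(M_t|S)-I(X;Y_t)\big).
\]
The infimum is over embedded randomized quantizers on $\mathcal T_K$ with Brownian error, and $X$ ranges over all sources for which the mutual informations are finite.

\begin{thm}\label{thm:main}
Let $K\in\{1,2,\ldots,\infty\}$. For all sufficiently large $n$, with absolute implied constants,
\[
\Xi(n,K)=\begin{cases}\Theta\big(K\ln^2(en/K^3)\big),&K\le n^{1/3},\\ \Theta(n^{1/3}),&K>n^{1/3}.\end{cases}
\]
If $K\to\infty$ and $K=o(n^{1/3})$, then
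\[
\Xi(n,K)=(1+o(1))\,\frac K4\ln^2\frac n{K^3}.
\]
\end{thm}

The proof is completed at the end of Section~\ref{sec:tsuq}.

\section{Lower Bounds on the Redundancy}

In this section, $X$ is any source with a density and finite differential entropy. The quantizer is only required to satisfy $\E\|X-Y_t\|^2\le nt$ at each level.

\begin{thm}\label{thm:lower}
Let $t_0>\cdots>t_N$ be levels with $\delta_k:=t_{k-1}/t_k-1\le A$. Suppose $\rho_{t_k}\le R$ for all $k$, where $1\le N\le R\le n$. Then
\begin{equation}
\rho_{t_N}\ge\frac12\sum_{k=1}^N\Big(1-\frac{C_A}{\delta_k}\sqrt{\frac Rn}\Big)\ln_+\frac{n\delta_kt_N}{R^2t_k}-C_AN,\label{eq:lower}
\end{equation}
where $C_A$ depends only on $A$.
\end{thm}

Appendix~\ref{app:lower} contains the proof. The idea is that a message with redundancy $R$ reveals a quadratic statistic of $X$ to within $O(R)$. Differences between consecutive statistics reveal the linear forms $\langle X,Y_{t_k}-Y_{t_{k-1}}\rangle$, and we show that these forms are far from linearly dependent. The finest cell is therefore thin in $N$ directions, which increases its redundancy.

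\begin{cor}\label{cor:lower}
(a) There is an absolute constant $\Lambda_0$ with the following property. Let $K\ge1$ be real, with $\Lambda:=\ln(n/K^3)\ge\Lambda_0$. If the levels include $t_0e^{-k/K}$ for all integers $0\le k\le K\Lambda$, then at one of these levels
\[
\rho_t\ge\frac{K\Lambda^2}4-CK\Lambda\ln\Lambda\ge\frac{K\Lambda^2}{8}.
\]
(b) If the levels include an interval $[t',t'']$ with $t'<t''$, then $\rho_t\ge c\,n^{1/3}$ for some $t$ in this interval, provided $n\ge n_0$. Here $c>0$ and $n_0$ depend only on $t''/t'$.
\end{cor}

\begin{IEEEproof}
For $t_k=t_0e^{-k/K}$ we have $1/K\le\delta_k\le2$.

(a) We may assume that the redundancies are at most $R:=K\Lambda^2$. Let $\Lambda':=\ln(n/(KR^2))=\Lambda-4\ln\Lambda$ and $N:=\lfloor K\Lambda'\rfloor$. Then \eqref{eq:lower} gives
\[
\rho_{t_N}\ge\frac{1-C\Lambda e^{-\Lambda/2}}2\sum_{i=0}^{N-1}\Big(\Lambda'-\frac iK\Big)-CK\Lambda.
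\]
The sum is at least $(K\Lambda'^2-1)/2$, which proves the claim.

(b) Let $K:=(ne^{-\Lambda})^{1/3}$ for a large absolute constant $\Lambda$. Let $t_0:=t''$ and $N:=\lfloor K\min\{1,\ln(t''/t')\}\rfloor$. Either some redundancy exceeds $R:=K$, or \eqref{eq:lower} gives $\rho_{t_N}\ge N((\Lambda-1)/4-C)\ge N$.
\end{IEEEproof}

\section{Tree-Sampled Universal Quantizers}\label{sec:tsuq}

\subsection{Poisson Races and the Initial Stage}

Let $(\omega_i,T_i)_i$ be a Poisson process on $\Omega\times(0,\infty)$ whose intensity is the product of a $\sigma$-finite measure $\mu$ and Lebesgue measure. The \emph{race} for a probability density $f$ with respect to $\mu$ selects the point $(\omega,T)$ minimizing $T_i/f(\omega_i)$. We use three known facts; see \cite{sfrl,la} for the first two and \cite{as} for the third.
\begin{itemize}
\item[(P1)] The winner $\omega$ has density $f$, and $E:=T/f(\omega)$ is an independent unit exponential variable. Given the winning point, the other points form a Poisson process restricted to $\{(\omega',T'):T'>Ef(\omega')\}$.
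\item[(P2)] If $\mu$ is a probability measure and $J$ is the rank of $T$ among the $T_i$, then $\E[J|\omega]\le1+f(\omega)$.
\item[(P3)] Two races on the same process have different winners with probability at most twice the total variation distance between their densities.
\end{itemize}

\begin{lem}\label{lem:first}
Let $Y$ win the race for $\varphi_t(\cdot-a)$ with $\mu$ the Lebesgue measure on $\RR^n$. Let $V$ consist of the Poisson process and the winning point. There is a kernel $\mathsf R(\cdot|y)$, not depending on $a$, such that
\[
\E\ln\frac{dP_{V|Y}}{d\mathsf R(\cdot|Y)}(V)\le\frac12\ln n+C.
\]
\end{lem}

\begin{IEEEproof}
The law of $\ln T=\ln E+\ln\varphi_t(Y-a)$ does not depend on $a$, and has variance $n/2+\pi^2/6$. Let $g$ be the Gaussian density with the same mean and variance. Under $\mathsf R$, let $\ln T$ have density $g$, and let the other points form an independent unrestricted Poisson process.

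Given $Y$, the true density of $\ln T$ is $Ee^{-E}$. By (P1), the other points avoid a set of intensity $E$, which contributes a factor $e^E$. The likelihood ratio is therefore $E/g(\ln T)$. Its expected logarithm is $\frac12\ln n+O(1)$.
\end{IEEEproof}

\subsection{The Refinement Stage}

A refinement stage reduces the distortion by a factor $e$. It receives $z\in\RR^n$ and produces a path $U=(U_s)_{1/e\le s\le1}$, which is revealed in order of decreasing $s$. The target law $P_z$ is that of $(z-B_s)_s$ given $B_1=z$. Let $Q$ be the law under which $U_{1-r}$ is a standard Brownian motion in $r$. For the path restricted to $[s,1]$, the log-likelihood ratio of $P_z$ to $Q$ is
\[
\iota_s(z,U):=\ln\frac{\varphi_s(z-U_s)}{\varphi_1(z)}=-\frac n2\ln s+\xi_s,\qquad \xi_s:=\frac{\|z\|^2}2-\frac{\|z-U_s\|^2}{2s}.
\]
We draw $U$ from a tree whose width follows $e^{\iota_s}$. A fixed tree would have to allow for fluctuations of order $\sqrt n$ in $\xi$. Each tree will therefore carry a \emph{header} that describes $\xi$ approximately and determines its shape.

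\emph{Parameters.} If $K\le n^{1/3}$, let $m:=K$ and $h:=1$. Otherwise let $m=h:=\lceil n^{1/3}\rceil$. Put $b:=mh$ and $s_k:=e^{-k/b}$ for $0\le k\le b$. We write $\iota[k]$ and $\xi[k]$ for $\iota_{s_k}$ and $\xi_{s_k}$. Let $2^{\nu(i)}$ be the largest power of two dividing $i$.

\emph{Header.} Consider the following statistics $F$, each with a step size $\eta_F\ge1$.
\begin{enumerate}
\item[(i)] For $1\le i\le m$, the increment $\xi[hi]-\xi[h(i-2^{\nu(i)})]$, with step $m2^{-\nu(i)/2}$.
\item[(ii)] Only if $h>1$: for $1\le i\le m$, the maximum of $\xi[k]-\xi[h(i-1)]$ over $h(i-1)\le k\le hi$, with step $m$.
\item[(iii)] The endpoint $\xi[b]$ and the largest drop $\max_{k'\le k}(\iota[k']-\iota[k])$, both with step $1$.
\end{enumerate}
Let $d=(d_F)$ be independent uniform dithers on $[0,1)$. The header is the integer vector
\[
c(z,U):=\big(\lfloor F/\eta_F+d_F\rfloor\big)_F.
\]
Together with $d$, it gives for each $F$ an upper estimate with error at most $\eta_F$.

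Repeatedly replacing $i$ by $i-2^{\nu(i)}$ expresses $\xi[hi]$ as a sum of statistics of type (i) with distinct values of $\nu$. This gives an upper estimate of $\xi[hi]$ with error at most $4m$. Adding a statistic of type (ii) gives an upper estimate of each remaining $\xi[k]$. For $k=b$ we use (iii) instead.

Let $a_k$ be the resulting upper estimate of $\iota[k]$ plus the upper estimate of the largest drop. Let $N_0:=1$, and for $k\ge1$ let $N_k$ be the least of $1,2,4,\ldots$ with $\ln N_k\ge\min_{k'\ge k}a_{k'}$. These numbers are defined for any integer vector $c$, and $N_{k-1}$ divides $N_k$. If $c=c(z,U)$, then $a_k\ge\max_{k'\le k}\iota[k']\ge0$, and so
\begin{equation}
\iota[k]\le\ln N_k\le a_k+1.\label{eq:width}
\end{equation}

\emph{Trees.} For $\lambda>0$, define a distribution on $\mathbb Z$ by $\gamma_\lambda(j):=(1+2\lambda)^{-1}(1+1/\lambda)^{-|j|}$. Let $q$ be the product of these distributions over the header entries, with
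\begin{equation}
\lambda=C_02^{\nu(i)}\sqrt{n/m^3},\qquad \lambda=C_0\sqrt{n/m^3},\qquad \lambda=C_0\sqrt n\label{eq:lambda}
\end{equation}
for types (i), (ii), (iii) respectively. The absolute constant $C_0$ is fixed in \eqref{eq:osc}.

To generate a random tree $\tau$, draw $c\sim q$, and give each node at depth $k-1$ exactly $N_k/N_{k-1}$ children, for $1\le k\le b$. Each edge into depth $k$ carries an independent Brownian segment of duration $s_{k-1}-s_k$. Each leaf $v$ then determines a path $U^v$ with law $Q$. Define
\[
w_z(\tau,v):=\frac{\mathbf 1\{c(z,U^v)=c\}\exp\iota_{1/e}(z,U^v)}{q(c)N_b},\qquad Z_z(\tau):=\sum_vw_z(\tau,v).
\]
Summing over $c$ shows that $\E Z_z(\tau)=1$ for all $z$ and $d$.

\emph{Encoder.} Run a race over random trees for the density $Z_z$, and let $J$ be the rank of the winner $\tau_J$. Then run an independent race over its leaves, with counting measure, for the density $w_z(\tau_J,\cdot)/Z_z(\tau_J)$. Let $v$ be the winning leaf, $v_k$ its ancestor at depth $k$, and $U:=U^v$. The state of the stage consists of $d$ and all these Poisson processes. Given the state, $(J,v_k)$ determines $U$ on $[s_k,1]$.

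\begin{lem}\label{lem:stage}
For all $z$ and $d$, the output has law $P_z$, the winning tree has header $c=c(z,U)$, and $\E[J|U]\le(b+2)/q(c)$.
\end{lem}

\begin{IEEEproof}
By (P1), $(\tau_J,v)$ has law $w_z(\tau,v)\PP(d\tau)$. This proves the first two claims. It also shows that, given $c$, $v$ and $U$, the edges off the selected path still carry independent Brownian segments.

At most $N_b/N_k$ leaves have their last common ancestor with $v$ at depth $k$. Since $e^{\iota}$ is a $Q$-martingale, each of them has conditional mean weight at most $e^{\iota[k]}/(q(c)N_b)$. By \eqref{eq:width},
\[
\E[Z_z(\tau_J)|U]\le\frac1{q(c)}\sum_{k=0}^b\frac{e^{\iota[k]}}{N_k}\le\frac{b+1}{q(c)}.
\]
Now apply (P2).
\end{IEEEproof}

\subsection{The Quantizer and Its Entropy}

\begin{defn}
The \emph{tree-sampled universal quantizer} (TSUQ) acts on $x\in\RR^n$ in stages with independent states. The initial stage obtains $Y_1$ from the race for $\varphi_1(\cdot-x)$. For $j=0,1,\ldots$, stage $j$ is a refinement stage with input $z=e^{j/2}(x-Y_{e^{-j}})$, and it sets
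\[
Y_{se^{-j}}:=Y_{e^{-j}}+e^{-j/2}U_s,\qquad 1/e\le s<1.
\]
The message $M_1$ identifies the initial winner. For $t=se^{-j}$ with $s_k\le s<s_{k-1}$, the message $M_t$ consists of $M_1$, the pairs $(J,v)$ of stages $0,\ldots,j-1$, and the pair $(J,v_k)$ of stage $j$.
\end{defn}

\begin{thm}\label{thm:upper}
The TSUQ has Brownian error. For every source $X$ and every $t\in\mathcal T_K$,
\[
H(M_t|S)\le I(X;Y_t)+\begin{cases}K\Lambda^2/4+C\big(K(1+\Lambda)+\ln^2n\big),&K\le n^{1/3},\\ Cn^{1/3},&K>n^{1/3},\end{cases}
\]
where $\Lambda:=\ln(n/K^3)$.
\end{thm}

Appendix~\ref{app:upper} contains the proof. For $K=\infty$, describing $\xi$ to precision $m\approx n^{1/3}$ takes $O(m)$ nats, and the resulting slack in the tree width costs another $O(m)$. The main point is that these costs do not accumulate over the stages. As the decoder learns more about $X$, earlier headers become predictable, and eventually so do the outcomes of earlier races.

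\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
The upper bounds follow from Theorem~\ref{thm:upper}, since $\ln^2n\le2\Lambda^2+18\ln^2K$.

For the lower bounds, take $X\sim\mathcal N(0,I_n)$. The excess information is then $\rho_t-\frac n2\ln(1+t)$. If $K\le K_0:=(ne^{-\Lambda_0})^{1/3}$, apply Corollary~\ref{cor:lower}(a) and let $t_0\to0$ in $\mathcal T_K$. If $K>K_0$, then $\mathcal T_K$ contains $\mathcal T_{K'}$ for some real $K'\in[K_0/2,K_0]$, and the same argument gives $\Omega(n^{1/3})$.
\end{IEEEproof}

\section{Successive Refinement and Universal Quantization}

For $X\sim\mathcal N(0,I_n)$ and $0<D<1$, the rate-distortion function is $\frac n2\ln(1/D)$. Hence $\rho_D$ is exactly the gap to it.

\begin{cor}\label{cor:gauss}
Let $X\sim\mathcal N(0,I_n)$, and consider embedded randomized quantizers with mean squared error at most $nD$ at level $D$.

(a) The infimum of $\sup_{0<D<1}\rho_D$ is $\Theta(n^{1/3})$.

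(b) Fix $1>D_1>\cdots>D_L>0$. One can achieve $\rho_{D_k}\le\frac k2\ln n+O(1)$ for all $k$ simultaneously. Conversely, if $\max_k\rho_{D_k}\le n^{o(1)}$, then $\rho_{D_k}\ge(\frac k2-o(1))\ln n$ for all $k$.
\end{cor}

\begin{IEEEproof}
If the error is Brownian and $t=D/(1-D)$, then $Y_t/(1+t)$ has mean squared error $nD$, and $I(X;Y_t)=\frac n2\ln(1/D)$.

(a) Rescale the TSUQ with $K=\infty$ so that its levels are $(0,n]$. Use level $n$, where $I(X;Y_n)\le1/2$, whenever $t>n$. The lower bound is Corollary~\ref{cor:lower}(b).

(b) Let $t_k=D_k/(1-D_k)$. Given $X$ and the previous layers, $Y_{t_k}$ must follow an isotropic Gaussian law. Generate it by a fresh race. The argument giving \eqref{eq:split} below, together with Lemma~\ref{lem:first}, charges $\frac12\ln n+C$ to each layer. For the converse, add the level $D_0=1$ with an empty message and reconstruction $0$. Apply Theorem~\ref{thm:lower} to $D_0,\ldots,D_k$ with $R=n^{o(1)}$.
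\end{IEEEproof}

\emph{Arbitrary sources.} Let $R_X$ be the rate-distortion function of $X$ under total squared error. For $B$ independent of $(X,\hat X)$, we have $I(X;X+B_t)\le I(X;\hat X)+I(X-\hat X;X-\hat X+B_t)$, as in \cite{zf}. Thus $I(X;X+B_t)\le R_X(nt)+\frac n2\ln2$, and the TSUQ with $K=\infty$ satisfies
\[
H(M_t|S)\le R_X(nt)+\frac n2\ln2+Cn^{1/3}\qquad\text{for all $X$ and all }t\in(0,1].
\]
This is a one-shot version of the half-bit bound of \cite{lb}, attained by one quantizer for all sources and a continuum of levels.

\emph{Maximum error.} Suppose $\|x-Y_t\|\le\sqrt{nt}$ always holds. A ball of this radius has log-volume $\frac n2\ln(2\pi et)-\frac12\ln n+O(1)$. For a uniform source on any bounded set of positive volume, the gap to the volume lower bound is therefore $\rho_t-\frac12\ln n+O(1)$. By Corollary~\ref{cor:lower}(b), this gap is $\Omega(n^{1/3})$ somewhere in each fixed interval of levels. So the one-nat guarantee of \cite{ll} has no embedded counterpart.

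\section{Conclusion and Discussions}

Requiring one description to serve every resolution raises the optimal redundancy from order $\log n$ to order $n^{1/3}$. The same order suffices to make the error an exact Brownian motion, for all sources and over an unbounded range of resolutions.

We have not determined the constant in front of $n^{1/3}$, and for maximum error we have proved only the lower bound. The TSUQ is also not computationally efficient, since its trees have exponential size. It would be interesting to know how closely efficient encoders can approach these limits, and whether the exponent $1/3$ persists for discrete successively refinable sources.

\appendix

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Write $M_k,Y_k,\rho_k$ for the quantities at level $t_k$. Let $p$ be the density of $X$, and let $p_k(\cdot|S)$ be the conditional distribution of $M_k$. Define
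\[
G_k:=\frac{X-Y_k}{\sqrt{t_k}},\qquad W_k:=\ln\frac{p(X)}{p_k(M_k|S)\,\varphi_{t_k}(X-Y_k)}.
\]
The distortion constraint gives $\E W_k\le\rho_k$.

\emph{Step 1: comparison with a Gaussian.} Let $G\sim\mathcal N(0,I_n)$ be independent of everything else. For measurable $f$,
\[
\E e^{f(G_k,M_k,S)-W_k}\le\E e^{f(G,M_k,S)}.
\]
Indeed, given $S$, the left side is a sum over messages of the integral of $p_k\varphi_{t_k}e^f$ over the cell of the message. Extending each integral to $\RR^n$ gives the right side. By Jensen's inequality,
\begin{equation}
\E f(G_k,M_k,S)\le\rho_k+\ln\E e^{f(G,M_k,S)}.\label{eq:dv}
\end{equation}
For any orthogonal projection $\Pi$ of rank at most $N$ determined by $(M_k,S)$, we deduce
\begin{equation}
\E|W_k|\le3R,\qquad\E\|\Pi G_k\|^2\le6R,\qquad\E\big|\|G_k\|^2-n\big|\le8\sqrt{nR}.\label{eq:three}
\end{equation}
The first bound follows from $\E e^{-W_k}\le1$ and $\E W_k\le R$. For the second, take $f=\|\Pi g\|^2/4$ in \eqref{eq:dv}. For the third, take $f=\alpha|\|g\|^2-n|$ with $\alpha=\frac14\sqrt{R/n}$, and use $\ln\E e^{\pm\alpha(\|G\|^2-n)}\le2n\alpha^2$.

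\emph{Step 2: each refinement uses a new direction.} Let $\Delta_k:=Y_k-Y_{k-1}$. Let $\Pi_k$ be the projection onto the span of $\Delta_1,\ldots,\Delta_k$, and let $u_k:=\Delta_k-\Pi_{k-1}\Delta_k$. Since the quantizer is embedded, $\Pi_k$ and $u_k$ are determined by $(M_k,S)$. Splitting $X-Y_{k-1}$ along the range of $\Pi_{k-1}$ and its complement gives
\[
t_{k-1}\|G_{k-1}\|^2\le t_{k-1}\|\Pi_{k-1}G_{k-1}\|^2+t_k\|G_k\|^2+2\sqrt{t_k}\langle G_k,u_k\rangle+\|u_k\|^2.
\]
Also $2\sqrt{t_k}\langle G_k,u_k\rangle\le t_k\|\Pi_kG_k\|^2+\|u_k\|^2$. By \eqref{eq:three} and $R\le n$, it follows that
\[
2\|u_k\|^2\ge t_k(n\delta_k-\zeta_k)
\]
for a random variable $\zeta_k\ge0$ with $\E\zeta_k\le C_A\sqrt{nR}$. Call $k$ \emph{good} if $\|u_k\|^2\ge n\delta_kt_k/4$. By Markov's inequality,
\begin{equation}
\PP(k\text{ is good})\ge1-C_A\delta_k^{-1}\sqrt{R/n}.\label{eq:good}
\end{equation}

\emph{Step 3: the finest message reveals $N$ linear forms.} The term $\ln p(X)$ cancels in $W_k-W_N$. Substituting $X=Y_N+\sqrt{t_N}G_N$ gives
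\[
\frac{t_{k-1}}{t_k}(W_{k-1}-W_N)-(W_k-W_N)=\frac{\sqrt{t_N}}{t_k}\langle G_N,\Delta_k\rangle-\frac{\delta_k}2\|G_N\|^2+\kappa_k,
\]
where $\kappa_k$ is determined by $(M_N,S)$. Define
\[
\ell_k(g):=\frac{\sqrt{t_N}}{t_k}\langle g,\Delta_k\rangle-\frac{\delta_k}2\|g-\Pi_Ng\|^2+\kappa_k.
\]
The first two bounds in \eqref{eq:three} show that $\E|\ell_k(G_N)|\le C_AR$.

\emph{Step 4: this is unlikely for a Gaussian.} Let $\sigma_k^2:=n\delta_kt_N/(4t_k)$, and set
\[
f(g,M_N,S):=\sum_{k\text{ good},\ \sigma_k\ge R}\Big(\ln\frac{\sigma_k}R-\frac{|\ell_k(g)|}R\Big).
\]
Condition on $M_N$, $S$, $G-\Pi_NG$ and $\Pi_{k-1}G$. This fixes $\ell_1(G),\ldots,\ell_{k-1}(G)$. The variable $\ell_k(G)$ is then Gaussian with standard deviation $\sqrt{t_N}\|u_k\|/t_k$, which is at least $\sigma_k$ when $k$ is good. In that case the conditional mean of $(\sigma_k/R)e^{-|\ell_k(G)|/R}$ is at most $2/\sqrt{2\pi}<1$.

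Applying this for $k=N,\ldots,1$ gives $\E e^{f(G,M_N,S)}\le1$. By \eqref{eq:dv} and Step 3,
\[
\rho_N\ge\sum_{k=1}^N\PP(k\text{ is good})\ln_+\frac{\sigma_k}R-C_AN.
\]
Together with \eqref{eq:good}, this proves \eqref{eq:lower}.

\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

By (P1), $x-Y_1\sim\mathcal N(0,I_n)$. By Lemma~\ref{lem:stage}, each stage extends the error path by the correct Brownian bridge, whatever the dithers are. Hence $(X-Y_t)_{0<t\le1}$ is a Brownian motion independent of $X$ and of all the dithers.

\emph{Step 1: splitting the excess information.} Fix $t=se^{-j}$ with $s_k\le s<s_{k-1}$; the case $t=1$ involves only the initial stage. Let $\mathbf Y:=(Y_{t'})_{t\le t'\le1}$, which is determined by $(M_t,S)$. For $-1\le i\le j$, let $V_i$ consist of the state of stage $i$ and its contribution to $M_t$, where stage $-1$ is the initial stage.

Since $M_t$ is a function of $(X,S)$ and $S$ is independent of $X$, we have $H(M_t|S)=I(X;M_t,S)$. The states of later stages are independent of $X$ and the $V_i$. Independence of Brownian increments gives $I(X;\mathbf Y)=I(X;Y_t)$. Finally, the stages interact only through $X$ and the reconstructions, so the $V_i$ are conditionally independent given $(X,\mathbf Y)$. Therefore
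\begin{equation}
H(M_t|S)\le I(X;Y_t)+\sum_{i=-1}^jI(X;V_i|\mathbf Y).\label{eq:split}
\end{equation}
Each term of the sum is at most the mean relative entropy of $P_{V_i|X,\mathbf Y}$ with respect to any kernel depending only on $\mathbf Y$. By Lemma~\ref{lem:first}, the term $i=-1$ is at most $\frac12\ln n+C$.

Now fix a stage $i\ge0$, write $V=V_i$, and rescale the error as $B_r:=e^{i/2}(X-Y_{re^{-i}})$. Then $z=B_1$ and $U_r=B_1-B_r$. If $i<j$, put
\[
\theta:=te^i<e^{-(j-i)}.
\]
In this case $\mathbf Y$ determines $B_r-B_\theta$ for all $r\in[\theta,1]$.

\emph{Step 2: the cost of the header.} With $\mathcal M_r:=\|B_r\|^2-nr$, we have $\xi_r=\mathcal M_1/2-\mathcal M_r/(2r)$. For $i<j$, define a prediction $\hat\xi$ by the same formula from $\hat{\mathcal M}_r:=\|B_r-B_\theta\|^2-n(r-\theta)$. It is determined by $\mathbf Y$. The difference
\[
\mathcal M_r-\hat{\mathcal M}_r=2\langle B_\theta,B_r-B_\theta\rangle+\|B_\theta\|^2-n\theta
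\]
is a martingale on $[\theta,1]$. Its second moment is at most $6n\theta$, and its increment over an interval $I$ has variance $4n\theta|I|$. The martingale $\mathcal M$ obeys the same upper bounds with $\theta=1$. By Doob's inequality, there is an absolute constant $C_0\ge1$ such that, for all intervals $I\subseteq[1/e,1]$,
\begin{equation}
\big(\E\osc_I^2\xi\big)^{1/2}\le C_0\sqrt{n|I|},\qquad\big(\E\osc_I^2(\xi-\hat\xi)\big)^{1/2}\le C_0\sqrt{n\theta|I|}.\label{eq:osc}
\end{equation}

Define $\hat q(\cdot|d,\mathbf Y)$ by modifying the factors of $q$ of types (i) and (ii). Center each one at the header entry computed from $\hat\xi$, and multiply its parameter in \eqref{eq:lambda} by $\sqrt\theta$.

For a uniform dither $d_F$ and reals $a,a'$, we have $\E|\lfloor a+d_F\rfloor-\lfloor a'+d_F\rfloor|=|a-a'|$. A statistic of type (i) with valuation $\nu$ involves an interval of length at most $2^\nu/m$. One of type (ii) involves an interval of length at most $1/m$. Those of type (iii) are bounded in absolute value by $\osc_{[1/e,1]}\xi$. So by \eqref{eq:osc}, in both $q$ and $\hat q$, the mean distance of each entry from its center is at most its parameter $\lambda$. The mean code length of the entry is then at most
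\[
\ln(1+2\lambda)+\lambda\ln(1+1/\lambda)\le\min\{\ln_+\lambda+3,\ 3\sqrt\lambda\}.
\]
We have $\sum_{l\le m}\nu(l)\le m$ and $\sum_{l\le m}2^{\nu(l)/2}\le4m$, and type (ii) occurs only when $m^3\ge n$. Summing over the entries gives
\begin{equation}
\E\ln\frac1{q(c)}\le\Phi(1)+C\ln n,\qquad\E\ln\frac1{\hat q(c|d,\mathbf Y)}\le\Phi(\theta)+C\ln n,\label{eq:header}
\end{equation}
where $\Phi$ is the increasing function
\[
\Phi(\theta):=\frac m2\ln_+\frac{n\theta}{m^3}+Cm\min\Big\{1,\Big(\frac{n\theta}{m^3}\Big)^{1/4}\Big\}.
\]

\emph{Step 3: the cost of the widths and the rank.} Since $\E e^{\iota[k']-\iota[k]}=1$ for $k'\le k$, the mean of the largest drop is at most $2\ln(b+1)$. If $h>1$, the oscillation of $\xi$ between consecutive multiples of $h$ has mean at most $C_0\sqrt{n/m}\le C_0m$. Hence \eqref{eq:width} gives
\begin{equation}
\E(\ln N_k-\iota[k])\le C(m+\ln n),\qquad\E(\ln N_b-\iota[b])\le C\ln n.\label{eq:slack}
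\end{equation}
Let $\pi(l)\propto l^{-1}(1+\ln l)^{-2}$ be a distribution on the positive integers. Lemma~\ref{lem:stage}, Jensen's inequality and \eqref{eq:header} give
\begin{equation}
\E\ln\frac1{\pi(J)}\le\E\ln\frac1{q(c)}+C\ln n.\label{eq:rank}
\end{equation}
We also need a crude second-moment bound. The function $(1+\ln x)^2$ is concave for $x\ge1$, and the parameters in \eqref{eq:lambda} are bounded below. So Lemma~\ref{lem:stage}, \eqref{eq:width} and \eqref{eq:osc} give
\begin{equation}
\E\Big(\ln\frac{N_b}{\pi(J)}-\iota[b]\Big)^2\le n^C.\label{eq:crude}
\end{equation}

\emph{Step 4: a bound for one stage.} In this step, read $(k,s)$ as $(b,1/e)$ if $i<j$, and let $U$ denote the path on $[s,1]$. Define a reference law $\mathsf R$ for $V$ as follows. The state has its true law, $J\sim\pi$ is independent of it, and $v_k$ is uniform over the depth-$k$ nodes of $\tau_J$. Under $\mathsf R$, the variables $d$, $c$ and $U$ are independent, with $c\sim q$ and $U\sim Q$.

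Given the input $z$, the true law of $V$ has density
\[
D_z(V):=\mathbf 1\{\text{the encoder on input $z$ selects }(J,v_k)\}\,\frac{N_k}{\pi(J)}
\]
with respect to $\mathsf R$. By Lemma~\ref{lem:stage}, the corresponding density of $U$ is $e^{\iota_s(z,U)}$. The law of $V$ given $(X,\mathbf Y)$ depends only on $(z,U)$, and so has density $D_z(V)e^{-\iota_s(z,U)}$ with respect to $\mathsf R(\cdot|U)$. It follows that
\begin{equation}
I(X;V|\mathbf Y)\le\E\Big[\ln\frac{N_k}{\pi(J)}-\iota_s(z,U)-\ln\Gamma(V,\mathbf Y)\Big]\label{eq:leak}
\end{equation}
whenever $\Gamma(\cdot,\mathbf Y)$ is almost surely a probability density with respect to $\mathsf R(\cdot|U)$.

For the current stage $i=j$, take $\Gamma=1$. If $h=1$, then $s=s_k$. Otherwise $\E(\iota[k]-\iota_s)\le n/(2b)\le m$. By \eqref{eq:header}--\eqref{eq:rank},
\begin{equation}
I(X;V_j|\mathbf Y)\le\Phi(1)+C(m+\ln n).\label{eq:current}
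\end{equation}
For $i<j$, take $\Gamma=\hat q(c|d,\mathbf Y)/q(c)$. The term $\E\ln(1/q(c))$ in \eqref{eq:rank} cancels, leaving
\begin{equation}
I(X;V_i|\mathbf Y)\le\Phi(\theta)+C\ln n.\label{eq:recent}
\end{equation}

\emph{Step 5: old stages.} We claim that if $\theta\le1/(3n)$, then
\begin{equation}
I(X;V_i|\mathbf Y)\le n^C\theta^{1/5}.\label{eq:old}
\end{equation}
The vector $\hat z:=B_1-B_\theta$ is determined by $\mathbf Y$. Since $\iota_r(\hat z,U)=-\frac n2\ln r+\hat\xi_r+\frac{n\theta}2(1/r-1)$, the bound \eqref{eq:osc} gives
\begin{equation}
\E\sup_{1/e\le r\le1}|\iota_r(z,U)-\iota_r(\hat z,U)|\le C\sqrt{n\theta}.\label{eq:close}
\end{equation}
Let $\mathcal E$ be the event that the encoder, with the same state, selects different pairs $(J,v)$ on inputs $z$ and $\hat z$. Let
\[
\chi:=\min\big\{1,\ \mathbf 1\{c(z,U)\ne c(\hat z,U)\}+|\iota_{1/e}(z,U)-\iota_{1/e}(\hat z,U)|\big\}.
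\]
There are at most $2m+2$ header statistics. Each is $2$-Lipschitz in the supremum norm and has step at least $1$. Hence \eqref{eq:close} gives $\E\chi\le Cm\sqrt{n\theta}$.

To apply (P3) we must remove the dependence of $\hat z$ on the state. Let $\PP'$ be the law under which $\hat z$ is redrawn from its conditional law given $z$, independently of the state. Under $\PP$, the mutual information between $\hat z$ and the state, given $z$, is
\[
I(B_\theta;B_{1/e}|B_1)=\frac n2\ln\frac{1-\theta}{1-e\theta}\le Cn\theta.
\]
By Pinsker's inequality, the laws of $(z,\hat z,\text{state})$ under $\PP$ and $\PP'$ are within $C\sqrt{n\theta}$ in total variation.

Under $\PP'$, fix $(z,\hat z,d)$, and let $\delta$ be the total variation distance between $w_z(\tau,v)\PP(d\tau)$ and $w_{\hat z}(\tau,v)\PP(d\tau)$. It is the mean of $(1-w_{\hat z}/w_z)_+$ under the first law, so $\delta\le\E'[\chi|z,\hat z,d]$. By (P3), the selected trees differ with probability at most $2\delta$. The two conditional laws of the leaf are at distance at most $2\delta$ on average over the tree selected for $z$. So the trees agree and the leaves differ with probability at most $4\delta$. Thus $\PP'(\mathcal E)\le6\E'\chi$, and returning to $\PP$ gives
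\[
\PP(\mathcal E)\le Cm\sqrt{n\theta}.
\]

Now use \eqref{eq:leak} with
\[
\Gamma:=(1-\theta)D_{\hat z}(V)e^{-\iota_{1/e}(\hat z,U)}+\theta.
\]
This is a probability density for almost every $(\hat z,U)$ with respect to the product of Lebesgue measure and $Q$. That suffices, because $U\sim Q$ and $\hat z-U_{1/e}$ is an independent nondegenerate Gaussian vector.

Outside $\mathcal E$, the integrand in \eqref{eq:leak} is at most $\iota_{1/e}(\hat z,U)-\iota_{1/e}(z,U)+2\theta$. On $\mathcal E$, we use $\Gamma\ge\theta$, \eqref{eq:crude} and the Cauchy--Schwarz inequality. Therefore
\[
I(X;V_i|\mathbf Y)\le C\sqrt{n\theta}+\big(n^C+\ln(1/\theta)\big)\sqrt{\PP(\mathcal E)},
\]
which proves \eqref{eq:old}.

\emph{Step 6: summation.} A stage of age $a:=j-i\ge1$ has $\theta<e^{-a}$. By \eqref{eq:old}, there is an absolute constant $C_1$ such that the stages with $a>C_1\ln n$ contribute $O(1)$ in total to \eqref{eq:split}. Using \eqref{eq:current} and \eqref{eq:recent} for the others gives
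\[
H(M_t|S)\le I(X;Y_t)+\sum_{a=0}^\infty\Phi(e^{-a})+C(m+\ln^2n).
\]
With $\Lambda_+:=\ln_+(n/m^3)$, the sum is at most $m\Lambda_+^2/4+Cm(1+\Lambda_+)$. If $K\le n^{1/3}$, then $m=K$ and $\Lambda_+=\Lambda$. Otherwise $m=\lceil n^{1/3}\rceil$ and $\Lambda_+=0$. Both cases of the theorem follow.

\begin{thebibliography}{99}
\bibitem{ziv} J. Ziv, ``On universal quantization,'' \emph{IEEE Trans. Inf. Theory}, vol. 31, 1985.
\bibitem{zf} R. Zamir and M. Feder, ``On universal quantization by randomized uniform/lattice quantizers,'' \emph{IEEE Trans. Inf. Theory}, vol. 38, 1992.
\bibitem{ll} C. W. Ling and C. T. Li, ``Rejection-sampled universal quantization for smaller quantization errors,'' arXiv:2402.03030.
\bibitem{gn} R. M. Gray and D. L. Neuhoff, ``Quantization,'' \emph{IEEE Trans. Inf. Theory}, vol. 44, 1998.
\bibitem{ho} J. Ho, A. Jain, and P. Abbeel, ``Denoising diffusion probabilistic models,'' in \emph{Proc. NeurIPS}, 2020.
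\bibitem{theis} L. Theis, T. Salimans, M. D. Hoffman, and F. Mentzer, ``Lossy compression with Gaussian diffusion,'' arXiv:2206.08889.
\bibitem{yang} Y. Yang, J. C. Will, and S. Mandt, ``Progressive compression with universally quantized diffusion models,'' in \emph{Proc. ICLR}, 2025.
\bibitem{ec} W. H. R. Equitz and T. M. Cover, ``Successive refinement of information,'' \emph{IEEE Trans. Inf. Theory}, vol. 37, 1991.
\bibitem{niw} A. No, A. Ingber, and T. Weissman, ``Strong successive refinability and rate-distortion-complexity tradeoff,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.
\bibitem{ztm} L. Zhou, V. Y. F. Tan, and M. Motani, ``Second-order and moderate deviations asymptotics for successive refinement,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.
\bibitem{kt} V. Kostina and E. Tuncel, ``Successive refinement of abstract sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019.
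\bibitem{lb} L. Lastras and T. Berger, ``All sources are nearly successively refinable,'' \emph{IEEE Trans. Inf. Theory}, vol. 47, 2001.
\bibitem{nw} A. No and T. Weissman, ``Rateless lossy compression via the extremes,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.
\bibitem{zyw} Z. Zhang, E.-H. Yang, and V. K. Wei, ``The redundancy of source coding with a fidelity criterion, Part one: Known statistics,'' \emph{IEEE Trans. Inf. Theory}, vol. 43, 1997.
\bibitem{fan} Y. Fan, ``Exact redundancy under average and almost-sure distortion constraints,'' arXiv:2611.19729.
\bibitem{sfrl} C. T. Li and A. El Gamal, ``Strong functional representation lemma and applications to coding theorems,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018.
\bibitem{sw} S. M. Sriramu and A. B. Wagner, ``Optimal redundancy in exact channel synthesis,'' in \emph{Proc. IEEE ISIT}, 2024.
\bibitem{li26} C. T. Li, ``The optimal constant for one-shot channel simulation and strong functional representation lemma,'' arXiv:2611.13397.
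\bibitem{fhal} G. Flamich, S. Hill, F. Alajaji, and T. Linder, ``Functional information, optimal channel simulation and lossy source coding,'' arXiv:2611.20279.
\bibitem{la} C. T. Li and V. Anantharam, ``A unified framework for one-shot achievability via the Poisson matching lemma,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, 2021.
\bibitem{jelinek} F. Jelinek, ``Tree encoding of memoryless time-discrete sources with a fidelity criterion,'' \emph{IEEE Trans. Inf. Theory}, vol. 15, 1969.
\bibitem{merhav} N. Merhav, ``On the statistical physics of directed polymers in a random medium and their relation to tree codes,'' arXiv:0812.2454.
\bibitem{ddr} G. Deligiannidis, A. Doucet, and S. Rubenthaler, ``Ensemble rejection sampling,'' arXiv:2001.09188.
\bibitem{pk} B. Phan and A. Khisti, ``Channel simulation and distributed compression with ensemble rejection sampling,'' preprint, 2025.
\bibitem{lpp} R. Lyons, R. Pemantle, and Y. Peres, ``Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes,'' \emph{Ann. Probab.}, vol. 23, 1995.
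\bibitem{kont} I. Kontoyiannis, ``Pointwise redundancy in lossy data compression and universal lossy data compression,'' \emph{IEEE Trans. Inf. Theory}, vol. 46, 2000.
\bibitem{fz} M. Fang and O. Zeitouni, ``Consistent minimal displacement of branching random walks,'' \emph{Electron. Commun. Probab.}, vol. 15, 2010.
\bibitem{fhs} G. Faraud, Y. Hu, and Z. Shi, ``Almost sure convergence for stochastically biased random walks on trees,'' \emph{Probab. Theory Related Fields}, vol. 154, 2012.
\bibitem{hh} T. S. Han and M. Hoshi, ``Interval algorithm for random number generation,'' \emph{IEEE Trans. Inf. Theory}, vol. 43, 1997.
\bibitem{as} O. Angel and Y. Spinka, ``Pairwise optimal coupling of multiple random variables,'' arXiv:1903.00632.
\end{thebibliography}

\end{document}
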